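\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Distinct Distance Subsets via Reduction Modulo Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked for the largest number $h_{2,d}(n)$ of points with pairwise distinct distances that can be found among any $n$ points of $\R^d$. The cubic grid shows that $h_{2,d}(n)=O(n^{1/d})$. We improve this bound by a power of $n$ in every dimension $d\ge 3$. For $d=3$ we obtain $n^{4/13+o(1)}$. In the other direction, we prove an analogue for distances of the Koml\'os--Sulyok--Szemer\'edi theorem: any $n$ points of $\R^d$ whose squared distances are integers with $n^{o(1)}$ digits include $n^{1/(d+3)-o(1)}$ points with distinct distances. So the exponent for such sets is $1/(d+O(1))$. The published bounds placed it between $1/(3d-3)$ and $1/d$.
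\end{abstract}

\section{Introduction}

Throughout, $[m]=\{1,\ldots,m\}$, a \emph{flat} is an affine subspace, and $\vec F$ is the linear subspace parallel to the flat $F$. The letter $q$ denotes an odd prime. The dimension $d$ is fixed, and implied constants may depend on it.

Call $X\subseteq\R^d$ \emph{rainbow} if different pairs of points of $X$ have different distances. Let $h_{2,d}(n)$ be the largest $k$ such that every $n$-point subset of $\R^d$ has a rainbow subset of size $k$. The subscript $2$ refers to pairs, as in \cite{CFGHUZ,GU}.

For infinite sets nothing is lost: Erd\H{o}s \cite{Er50} showed that every infinite $X\subseteq \R^d$ has a rainbow subset of size $|X|$, and Gasarch and Ulrich \cite{GU} strengthened this using indiscernibles. The finite problem also goes back to Erd\H{o}s \cite{Er57}. On the line, Koml\'os, Sulyok and Szemer\'edi \cite{KSS} proved that an arithmetic progression is the worst case up to a constant factor:

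\begin{theorem}\label{KSSTheorem}
$h_{2,1}(n)=\Theta(n^{1/2})$.
\end{theorem}

In the plane, $h_{2,2}(n)=\Omega(n^{1/3})$ by Clemen, F\"uhrer and Roche-Newton \cite{CFR}, who removed a logarithm from a bound of Charalambides \cite{Ch}. Lee, Pohoata and Zhu \cite{LPZ} combined the sieve of \cite{CMPSY} with number fields of large degree to show that $h_{2,2}(n)=O(n^{1/2-\delta})$ for some $\delta>0$. In higher dimensions, the best published bounds known to us are those in Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky \cite{CFGHUZ}:

\begin{theorem}\label{OldBounds}
If $d\ge3$ then $n^{1/(3d-3)-o(1)}\le h_{2,d}(n)=O(n^{1/d})$.
\end{theorem}

The lower bound comes from random sampling and deletion. For the upper bound, the grid $[m]^d$ has at most $dm^2$ distances, so its rainbow subsets have $O(m)$ points. No other set does better by this argument, since the distinct distances problem has now been solved in dimensions $d\ge 3$ \cite{TYZ,OpenAI}.

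We ask how close the grid is to being the worst case. We show that it is not the worst case in any dimension $d\ge3$, but that among lattice sets of moderate height its exponent is asymptotically correct as $d$ grows.

In Section~\ref{FiniteFields} we work over $\F_q$. Theorem~\ref{FF} says that any $q^{\lfloor d/2\rfloor+1}$ points of $\F_q^d$ include $\Omega(q^{1/2})$ points with distinct distances, which is the largest possible order. Phuong, Thang and Vinh \cite{PTV} had obtained $\Omega(q^{1/3})$ points from about $q^{2(d+1)/3}$.

In Section~\ref{Lower} we prove Theorem~\ref{MainLower}: if $n$ points of $\R^d$ have integer squared distances, all at most $M$, then they have a rainbow subset of size
\[
\Omega\Big(\big(n/(\log M)^{d/2+1}\big)^{1/(d+3)}\Big).
\]
No density or general position is assumed. As in \cite{KSS}, we reduce to a finite group and import a Sidon set from there. This fails when the residue classes are large. In that case we use them as the cells in a count modelled on Solymosi and Vu \cite{SV}, and find either a rich hyperplane or few repeated distances.

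In Section~\ref{Containers} we turn to upper bounds, and prove in Theorem~\ref{Three} that
\[
h_{2,3}(n)\le n^{4/13+o(1)}.
\]
The example is a random subset of a grid, analysed with hypergraph containers. This strategy is due to Balogh and Solymosi \cite{BS}, who used it for collinear triples; see also \cite{KLRS} for Sidon subsets of random sets.

In Section~\ref{AllDimensions} we prove Theorem~\ref{MainUpper}: for every $d\ge3$ and all large $n$,
\[
h_{2,d}(n)\le n^{1/(d+\gamma_d)},\qquad \gamma_d=\frac1{16d^3}.
\]
The examples lie in $[n]^d$, so Theorem~\ref{MainLower} applies to them. Thus for $n$-point subsets of $[n]^d$ the exponent lies between $1/(d+3)$ and $1/(d+\gamma_d)$.

The upper bounds concern $h_{2,d}$ itself. The lower bound needs its arithmetic hypothesis, and we do not determine the exponent for arbitrary real point sets.

\section{Some facts about finite fields}\label{FiniteFields}

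Fix a nondegenerate symmetric bilinear form on $\F_q^d$. For $w:\F_q^d\to\R$ write $w(C)=\sum_{x\in C}w(x)$ and $\widehat w(\xi)=\sum_x w(x)\exp(-2\pi i\langle \xi,x\rangle/q)$. If $W$ is a linear subspace, Parseval's identity on $\F_q^d/W$ and on $\F_q^d$ gives
\begin{equation}\label{Parseval}
\sum_{C\in \F_q^d/W}w(C)^2=\frac1{|W^\perp|}\sum_{\xi\in W^\perp}|\widehat w(\xi)|^2,
\qquad \sum_\xi|\widehat w(\xi)|^2=q^d\|w\|_2^2 .
\end{equation}

The next proof uses cosets of an isotropic subspace arranged along a line. The same configuration appears in \cite{HIKR} as a large set with few distances.

\begin{theorem}\label{FF}
There is an absolute constant $c_0\in(0,1)$ with the following property. Suppose $\Psi$ is a nondegenerate quadratic form on $\F_q^d$, and $Y\subseteq\F_q^d$ has $|Y|\ge q^{\lfloor d/2\rfloor+1}$. Then there is $Z\subseteq Y$ with $|Z|\ge c_0\sqrt q$ such that the values $\Psi(z-z')$, for $\{z,z'\}\in\binom Z2$, are all different.
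\end{theorem}

\begin{proof}
Let $r=\lfloor (d-1)/2\rfloor$, so that $|Y|\ge q^{d-r}$. Every form in at least three variables is isotropic, so $\Psi$ vanishes on some $r$-dimensional subspace. Let $W$ be the image of this subspace under a uniformly random linear isometry of $\Psi$.

We claim that $\Pr[\xi\in W^\perp]\le 4q^{-r}$ for each $\xi\ne0$. We may suppose $d\ge3$, since otherwise $r=0$. By Witt's theorem, the orbit of $\xi$ consists of all nonzero $v$ with $\Psi(v)=\Psi(\xi)$. There are at least $q^{d-1}/2$ of these, by the standard count of points on a quadric \cite[Theorems 6.26 and 6.27]{LN}. On $W^\perp/W$, which has dimension $d-2r\in\{1,2\}$, the form $\Psi$ is nondegenerate and takes each value at most $2q^{d-2r-1}$ times. So at most $2q^{d-r-1}$ vectors of the orbit lie in $W^\perp$, and the claim follows.

By \eqref{Parseval},
\[
\E\sum_{C\in\F_q^d/W}|Y\cap C|^2\le q^{r-d}\big(|Y|^2+4q^{d-r}|Y|\big)\le 5q^{r-d}|Y|^2 .
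\]
By Cauchy--Schwarz we can therefore fix $W$ so that $Y$ meets at least a fifth of its cosets.

Choose $v\in W^\perp$ with $\Psi(v)\neq0$. Let $S\subseteq\F_q$ be a set of size $\Omega(\sqrt q)$ in which all differences of distinct elements are distinct; an integer Sidon set in $[0,q/2)$ will do \cite{ET}. By averaging, there is $x\in\F_q^d$ such that $x+\sigma v+W$ contains a point $z_\sigma\in Y$ for at least a fifth of all $\sigma\in S$. Then $\Psi(z_\sigma-z_{\sigma'})=(\sigma-\sigma')^2\Psi(v)$. For $\sigma\ne\sigma'$ this is nonzero and determines $\{\sigma,\sigma'\}$.
\end{proof}

In Section~\ref{AllDimensions} we will need a weighted form of a well-known incidence bound (see \cite{Vinh}).

\begin{lemma}\label{Hyperplanes}
If $w:\F_q^d\to[0,\infty)$ and $\mathcal H$ is a set of affine hyperplanes of $\F_q^d$, then
\[
\sum_{H\in\mathcal H}w(H)\le \frac{|\mathcal H|\,\|w\|_1}{q}+\big(q^{d-1}|\mathcal H|\big)^{1/2}\|w\|_2 .
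\]
\end{lemma}

\begin{proof}
Apply \eqref{Parseval} to every $W$ of codimension one and remove the term $\xi=0$. This shows that the sum of $(w(H)-\|w\|_1/q)^2$ over all affine hyperplanes is $q^{-1}\sum_{\xi\ne0}|\widehat w(\xi)|^2\le q^{d-1}\|w\|_2^2$. Now use Cauchy--Schwarz.
\end{proof}

We pass between $\Z$ and $\F_q$ using the observation behind Gallagher's larger sieve \cite{Ga}. If $Q\ge3$, there are $\Omega(Q/\log Q)$ primes in $[Q,2Q]$, and at most $\log|z|/\log Q$ of them divide a given integer $z\ne0$. So for a uniformly random prime $q\in[Q,2Q]$,
\begin{equation}\label{Sieve}
\Pr[\,q\mid z\,]=O(\log|z|/Q).
\end{equation}

\section{Finding large rainbow sets}\label{Lower}

Let $X\subseteq\R^d$ be finite, and let $\mathcal O$ be a subring of $\R$ containing its squared distances. Call a nonzero number \emph{critical} if it has one of the forms
\[
\|x_0-x_1\|^2-\|x_0-x_2\|^2\qquad\text{or}\qquad \det\big(2\langle x_i-x_0,x_j-x_0\rangle\big)_{1\le i,j\le l},
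\]
where $l\le d$ and all $x_i\in X$. By polarization, critical numbers lie in $\mathcal O$.

\begin{theorem}\label{Abstract}
Let $k\ge2$ and $Q\ge (k/c_0)^2$. Suppose there is a random ring homomorphism $\phi:\mathcal O\to\F_q$, where the prime $q\in[Q,2Q]$ may also be random, such that $\Pr[\phi(z)=0]\le k^{-2}$ for every critical $z$. If $|X|\ge 400^{d+1}kQ^{d/2+1}$, then $X$ has a rainbow subset of size $k$.
\end{theorem}

\begin{proof}
We use induction on $d$; the case $d=0$ is vacuous. Write $n=|X|$ and $\theta=1/(200k)$. Since $k\le Q^{1/2}$, we have $\theta n\ge 400^dkQ^{(d-1)/2+1}$. So by induction we may suppose that every hyperplane contains fewer than $\theta n$ points of $X$.

Choose affinely independent $x_0,\ldots,x_d\in X$. Put $G=(2\langle x_i-x_0,x_j-x_0\rangle)_{1\le i,j\le d}$, and for $x\in X$ put $u(x)=(2\langle x-x_0,x_i-x_0\rangle)_{1\le i\le d}\in\mathcal O^d$. Then
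\[
2\det G\cdot\|x-y\|^2=(u(x)-u(y))^{T}\operatorname{adj}(G)\,(u(x)-u(y)).
\]
From now on we condition on $\phi(\det G)\ne0$. Each critical number is then sent to $0$ with probability at most $\eta:=2k^{-2}$. Writing $\bar x=\phi(u(x))\in\F_q^d$, we have
\begin{equation}\label{Reduce}
\phi(\|x-y\|^2)=\Psi(\bar x-\bar y)
\end{equation}
for a nondegenerate form $\Psi$ depending on $\phi$. Call the nonempty fibres of $x\mapsto\bar x$ \emph{cells}. If some $\phi$ has at least $q^{d/2+1}$ cells, then Theorem~\ref{FF} and \eqref{Reduce} give a rainbow set of size at least $c_0\sqrt q\ge k$. So we may suppose that every $\phi$ has at most $(2Q)^{d/2+1}\le\theta n$ cells.

Choose $a,b\in X$ uniformly, independently of each other and of $\phi$, and then choose $e$ uniformly from the cell of $b$. The probability that $e=b$ is the expected number of cells divided by $n$, so it is at most $\theta$. If $e\ne b$, then $a$ is equidistant from $b$ and $e$ only when it lies on their bisecting hyperplane. Hence
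\begin{equation}\label{UpperCollision}
\Pr\big[\|a-b\|=\|a-e\|\big]\le2\theta .
\end{equation}

We now bound the same probability from below. Fix $a$ and $\phi$. Let $\nu_a(t)=\Pr[\|a-b\|^2=t]$, and for a cell $C$ let $\nu_a(t,C)=\Pr[\|a-b\|^2=t,\ b\in C]$. By \eqref{Reduce}, $\phi(\|a-b\|^2)$ is constant on each cell. So the cells with $\nu_a(t,C)>0$ have total probability at most $\sum_{\phi(t')=\phi(t)}\nu_a(t')$. By Cauchy--Schwarz, the conditional probability that $\|a-b\|=\|a-e\|$ is
\[
\sum_t\sum_C\frac{\nu_a(t,C)^2}{|C|/n}\ \ge\ \sum_t\frac{\nu_a(t)^2}{\sum_{\phi(t')=\phi(t)}\nu_a(t')},
\]
where $t,t'$ range over the support of $\nu_a$. The mean of the last denominator over $\phi$ is at most $\nu_a(t)+\eta$. So Jensen's inequality and \eqref{UpperCollision} give
\begin{equation}\label{Key}
\E_a\sum_t\frac{\nu_a(t)^2}{\nu_a(t)+\eta}\le2\theta .
\end{equation}

Call an ordered pair $(a,b)$ \emph{heavy} if $\nu_a(\|a-b\|^2)>\eta$, and \emph{light} otherwise. Let $\nu'_a$ be $\nu_a$ with all values above $\eta$ replaced by $0$. By \eqref{Key}, a random pair is heavy with probability at most $4\theta$, and
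\[
\|\E_a\nu_a'\|_2^2\le\E_a\|\nu'_a\|_2^2\le4\eta\theta=8\theta/k^2 .
\]
Here $\|\E_a\nu_a'\|_2^2$ is the probability that two independent pairs are light and have equal length. Likewise $\E_a\|\nu'_a\|_2^2$ is this probability for two pairs with a common first point.

Sample $2k$ points of $X$ independently. An \emph{obstruction} is an ordered pair of samples that is heavy or repeats a point, or a triple or quadruple of samples forming two light pairs of equal length as just described. As $1/n\le\theta$, the expected number of obstructions is at most
\[
(2k)^2\cdot5\theta+\big((2k)^3+(2k)^4\big)\cdot 8\theta/k^2\le180k^2\theta<k .
\]
Take a sample with fewer than $k$ obstructions and delete one member of each. At least $k$ distinct points remain, and they form a rainbow set.
\end{proof}

\begin{theorem}\label{MainLower}
Suppose $X\subseteq\R^d$ has $n$ points, and its squared distances are integers not exceeding $M\ge2$. Then $X$ has a rainbow subset of size
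\[
\Omega\Big(\big(n/(\log M)^{d/2+1}\big)^{1/(d+3)}\Big).
\]
\end{theorem}

\begin{proof}
The critical numbers are integers of size $O(M^d)$. Given $k\ge2$, let $Q=Ck^2\log M$ with $C=C(d)$ large, and let $\phi$ be reduction modulo a random prime in $[Q,2Q]$. By \eqref{Sieve}, Theorem~\ref{Abstract} applies as soon as $n\ge C'k^{d+3}(\log M)^{d/2+1}$, for a suitable $C'=C'(d)$. Take the largest such $k$. If there is none, a single point suffices.
\end{proof}

The same argument covers number fields, with the Generalized Riemann Hypothesis (GRH) if the field varies. We do not use GRH anywhere else.

\begin{corollary}
Suppose the squared distances of an $n$-point set $X\subseteq\R^d$ are algebraic integers in a number field $\mathbb K\subseteq\R$ of degree $g$ and discriminant $\Delta$, and all their conjugates have modulus at most $M\ge2$. Suppose $g$, $\log|\Delta|$ and $\log M$ are at most $n^{o(1)}$. If $\mathbb K$ is fixed, or if GRH holds, then $X$ has a rainbow subset of size $n^{1/(d+3)-o(1)}$.
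\end{corollary}

\begin{proof}
Fix a small $\epsilon>0$, and take $k=\lfloor n^{1/(d+3)-\epsilon}\rfloor$ and $Q=k^2n^\epsilon$. The number of prime ideals of norm at most $x$ is asymptotic to $\operatorname{Li}(x)$ for fixed $\mathbb K$. Under GRH it is $\operatorname{Li}(x)+O(\sqrt x(\log|\Delta|+g\log x))$ uniformly \cite{LO}. At most $g\sqrt x$ of these ideals have composite norm. So there are $\Omega(Q/\log Q)$ ideals of prime norm in $[Q,2Q]$. A critical number lies in $O(g\log M/\log Q)$ of them, as we see by taking its norm. Apply Theorem~\ref{Abstract} to reduction modulo a random one.
\end{proof}

The proof gives nothing when no suitable homomorphisms exist, so the following remains open.

\vspace{2mm}
\noindent\textbf{Question.} Is there an absolute constant $C$ such that $h_{2,d}(n)\ge n^{1/(d+C)-o(1)}$ for every $d$?

\section{Random subsets of the grid have only small rainbow subsets}\label{Containers}

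From now on $m$ is large. We write $x\lesssim y$ if $x\le(\log m)^{O(1)}y$. A term is \emph{negligible} in an estimate if it is smaller than the main term by a fixed positive power of $m$. For distinct $b,e\in\R^d$, let
\[
\ell_{be}(x)=\|x-b\|^2-\|x-e\|^2=2\langle x,e-b\rangle+\|b\|^2-\|e\|^2,
\]
and let $H_{be}=\{\ell_{be}=0\}$ be their bisecting hyperplane.

We use the following container theorem of Campos and Samotij \cite[Theorem A]{CS}.

\begin{theorem}\label{ContainerTheorem}
Let $\mathcal H$ be an $r$-uniform hypergraph on a finite set $V$, and let $0<p\le1/(8r^2)$. There are a family $\mathcal S$ of subsets of $V$, each of size at most $8r^2p|V|$, and sets $C_S\subseteq V$ for $S\in\mathcal S$, such that:
\begin{itemize}
\item every independent set of $\mathcal H$ is contained in some $C_S$;
\item for each $S$ there is a family $\mathcal G$ of subsets of $C_S$, each of size at least $2$, such that $\sum_{E\in\mathcal G}p^{|E|}\le p|C_S|$ and every edge of $\mathcal H$ inside $C_S$ contains a member of $\mathcal G$.
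\end{itemize}
\end{theorem}

\begin{definition}
Let $1\le s\le m$. A set $U\subseteq[m]^d$ is \emph{$s$-covered} if there are $G_j\subseteq\binom Uj$ for $j=2,3,4$, with $|G_j|\le32|U|^j/s^{j-1}$, such that every non-rainbow subset of $U$ contains a member of $G_2\cup G_3\cup G_4$. For such a set we always write
\[
R=|U|,\qquad L=R/s,\qquad K=m^2/s^2 .
\]
\end{definition}

As a guide, think of $U$ as $s$ clusters of $L$ points, where $G_2$ joins points of the same cluster and each pair of clusters has its own set of about $K$ distances. The next lemma shows that the bound $L\le K^{d/2}$ would recover the exponent $1/d$, and that any power saving over it gives a smaller exponent.

\begin{lemma}\label{Sampling}
Suppose $B\ge1$, $B\sqrt m\le s\le m$ and $64\le L_0\le m^d/8$. Suppose $L\le L_0$ for every $s$-covered set $U$ that has at most $2|U|/B$ points on each line. Then there is $X\subseteq[m]^d$ with $|X|\ge m^d/(2L_0)$ whose rainbow subsets all have size $O(s\log^2m)$.
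\end{lemma}

\begin{proof}
Fix an ordering of the lines spanned by $[m]^d$, and let $A\subseteq[m]^d$ be rainbow. Starting with $V=[m]^d$, we repeat the following while $|V|>2sL_0$.

If some line contains more than $|V|/B$ points of $V$, remove the first such line from $V$. The grid points on a line determine fewer than $m$ distances, so this removes $O(\sqrt m)$ points of $A$.

Otherwise, apply Theorem~\ref{ContainerTheorem} with $p=s/|V|\le1/128$ to the non-rainbow triples of $V$, and also to the non-rainbow quadruples of $V$. In each case choose a container for $A\cap V$, and let $U$ be the intersection of the two. There are $m^{O(s)}$ possibilities for $U$. The two families $\mathcal G$ together have at most $2s(|V|/s)^j$ members of size $j$. So if $|U|\ge|V|/2$, then $U$ is $s$-covered, has at most $2|U|/B$ points on each line, and has more than $sL_0$ points. This contradicts the hypothesis. Hence $|U|<|V|/2$, and we replace $V$ by $U$.

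There are $O(B\log m)$ steps of the first kind, and they involve no choices. There are $O(\log m)$ steps of the second kind. So the final $V$ belongs to a fixed family of $\exp(O(s\log^2m))$ sets of size at most $2sL_0$, and $|A\setminus V|=O(s\log m)$.

Put each point of $[m]^d$ into $X$ independently with probability $1/L_0$. For each $V$ in the family and each integer $u\ge15s$, we have $\Pr[|X\cap V|\ge u]\le(2s)^u/u!\le\exp(-u)$. So with probability $1-o(1)$, all these intersections have size $O(s\log^2m)$. By Chebyshev's inequality, $|X|\ge m^d/(2L_0)$ with probability at least $1/2$.
\end{proof}

The geometric content of being $s$-covered is that the pairs in $G_2$ have rich bisectors.

\begin{lemma}\label{Bisectors}
Fix $\epsilon>0$. Suppose $s\ge m^{3/4}$, the set $U$ is $s$-covered, and $L\ge Km^\epsilon$. Let $U^*\subseteq U$ satisfy $|U^*|\gtrsim R$. Then there is a set $\Gamma$ of ordered pairs $(b,e)$ from $U^*$, with $\{b,e\}\in G_2$, such that each $b$ is the first entry of $\lesssim L$ pairs, and
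\[
\sum_{(b,e)\in\Gamma}|U^*\cap H_{be}|\gtrsim R^2L/K .
\]
\end{lemma}

\begin{proof}
Let $\beta=1000(R/|U^*|)^2\lesssim1$. Call a pair from $U^*$ \emph{typical} if it is not in $G_2$, lies in at most $\beta R/s^2$ members of $G_3$, and both of its points have degree at most $\beta L$ in $G_2$. At most $32R^2/s+160R^2/\beta$ pairs are not typical, so at least $|U^*|^2/4$ are. Let $E_t$ be the graph of typical pairs with squared distance $t$, and let $\deg_t$ denote degree in $E_t$. There are at most $dm^2$ values of $t$, so
\[
\Sigma:=\sum_t|E_t|^2\gtrsim R^4/m^2 .
\]

For a typical pair $f$, let $W(f)$ consist of the points of $f$, their neighbours in $G_2$, and the points that complete $f$ to a member of $G_3$. Then $|W(f)|\lesssim L$. If $f,f'\in E_t$, then $f'$ meets $W(f)$, or $f$ meets $W(f')$, or $f\cup f'\in G_4$. This is clear if $f$ and $f'$ intersect, and otherwise it holds because $f\cup f'$ is not rainbow. Hence
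\[
\Sigma\le 6|G_4|+2\sum_t\sum_{f\in E_t}\sum_{a\in W(f)}\deg_t(a).
\]
The term $6|G_4|$ is negligible, since $s^3\ge m^{9/4}$. Two applications of Cauchy--Schwarz give $\Sigma\lesssim (L\,\Sigma\sum_{t,a}\deg_t(a)^2)^{1/2}$. Therefore
\[
\sum_{t,a}\deg_t(a)^2\gtrsim\frac{R^4}{m^2L}=\frac{R^2L}{K}.
\]

The left side counts the triples $(a,b,e)$ for which $\{a,b\}$ and $\{a,e\}$ are typical and have the same length. At most $R^2$ of them have $b=e$, and $O(R^3/s^2)$ of them form a member of $G_3$. Both numbers are negligible. Every other triple is not rainbow, and so must have $\{b,e\}\in G_2$. Let $\Gamma$ be the set of pairs $(b,e)$ that occur in these triples.
\end{proof}

\begin{theorem}\label{Three}
$h_{2,3}(n)\le n^{4/13+o(1)}$.
\end{theorem}

\begin{proof}
We first recall why a circle contains only $m^{o(1)}$ points of $[m]^3$. If it contains three, then its centre $z$ lies in $\Delta^{-1}\Z^3$ for some positive integer $\Delta= m^{O(1)}$. Also its plane is parallel to two orthogonal nonzero integer vectors $u,v$ of length $m^{O(1)}$. As $x$ ranges over the grid points of the circle, the numbers
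\[
\Delta\|v\|^2\langle x-z,u\rangle+\Delta\langle x-z,v\rangle\sqrt{-\|u\|^2\|v\|^2}
\]
are distinct integers of one imaginary quadratic field, all with the same norm $m^{O(1)}$. By the divisor bound there are $m^{o(1)}$ of them.

Fix a small $\epsilon>0$. Take $s=m^{4/5}$, so that $K=m^{2/5}$, and let $L_0=Km^\epsilon$ and $B=1$. Suppose $U$ is $s$-covered and $L>L_0$. Apply Lemma~\ref{Bisectors} with $U^*=U$. For some $b$, the sets $S_a=\{e:(b,e)\in\Gamma,\ a\in H_{be}\}$ satisfy $\sum_{a\in U}|S_a|\gtrsim RL/K$. The terms with $|S_a|<m^{\epsilon/2}$ are negligible, and we discard them.

The set $S_a$ lies on the sphere with centre $a$ through $b$. Since circles contain few points, at least half of the triples in $S_a^3$ are affinely independent together with $b$. Such a triple determines $a$. By convexity,
\[
R(L/K)^3\lesssim\sum_a|S_a|^3\lesssim L^3 .
\]
Thus $R\lesssim K^3=sK$, so $L\lesssim K$, a contradiction.

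Lemma~\ref{Sampling} now gives at least $m^{13/5-\epsilon}/2$ points whose rainbow subsets have size $\lesssim m^{4/5}$. Given $n$, take the least $m$ with $m^{13/5-\epsilon}/2\ge n$ and keep $n$ of the points. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{The grid is not extremal in any dimension $d\ge3$}\label{AllDimensions}

In higher dimensions a large set $S_a$ need not determine $a$, because many bisectors can share a flat. We first find these flats by reducing modulo a prime.

If $F$ is a flat spanned by points of $\Z^d$, let $\bar F$ be the image of $F\cap\Z^d$ in $\F_q^d$. Since $\vec F\cap\Z^d$ is a direct summand of $\Z^d$, the set $\bar F$ is a flat of the same dimension as $F$. In this section $\bar a$ is the reduction of a point $a$.

\begin{lemma}\label{Flats}
Let $U\subseteq[m]^d$ be nonempty, let $G\subseteq\binom U2$, let $Q\ge3$, and put $\eta=(\log m)/Q$. There are a prime $q\in[Q,2Q]$, a set $U_1\subseteq U$ with $|U_1|\ge|U|/2$, and for each $a\in U_1$ a flat $F_a\ni a$ spanned by points of $U$, such that:
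\begin{enumerate}[(a)]
\item if $a,a'\in U_1$ are congruent modulo $q$, then $F_a=F_{a'}$;
\item the distinct flats $F$ among the $F_a$ have pairwise disjoint sets $\Omega_F\subseteq\bar F$ with $|\Omega_F|\ge|\bar F|/2$;
\item there are $O(\eta|U||G|)$ pairs $(a,\{b,e\})\in U_1\times G$ with $q\mid\ell_{be}(a)$ and $F_a\not\subseteq H_{be}$;
\item there are $O(\eta|G|)$ pairs $\{b,e\}\in G$ with $q\mid\|b-e\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{state} is a random pair $(a,F)$, where $a$ is uniform in $U$ and $F\ni a$ is a flat spanned by points of $U$. Its \emph{error} is the maximum of $\Pr[a\in H_{be},\ F\not\subseteq H_{be}]$ over distinct $b,e\in [m]^d$. We start with $F=\{a\}$, which has error $0$.

Given a state of error $\lambda$, choose an independent uniformly random prime $q\in[Q,2Q]$. Toss a fair coin, and accordingly let $x$ be either $\bar a$ or a uniformly random point of $\bar F$. For all $b\ne e$,
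\begin{equation}\label{Leak}
\Pr[\ell_{be}(x)=0\text{ in }\F_q,\ F\not\subseteq H_{be}]\le\lambda+O(\eta).
\end{equation}
Indeed, for the first outcome of the coin, this event requires that $a\in H_{be}$ or that $q$ divides the nonzero integer $\ell_{be}(a)$, and we use \eqref{Sieve}. For the second outcome, fix $u\in U\cap F$ with $\ell_{be}(u)\ne0$. Unless $q\mid\ell_{be}(u)$, the function $\ell_{be}$ vanishes on at most a $1/q$ fraction of $\bar F$.

Let $F'$ be a conditionally independent copy of $F$ given $(q,x)$. Consider the new state consisting of $a$ and the affine span of $F\cup F'$. If $F\subseteq H_{be}$ then $\ell_{be}(x)=0$. So \eqref{Leak}, applied to $F'$, shows that the new state has error at most $2\lambda+O(\eta)$. We pass to the new state whenever $\Pr[F'\not\subseteq F]\ge10^{-3}$, using a fresh prime each time. Each step raises $\E\dim F$ by at least $10^{-3}$, so there are at most $1000d$ steps. The final state has error $O(\eta)$, and by symmetry it satisfies $\Pr[F'\ne F]\le2\cdot10^{-3}$.

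By Markov's inequality and \eqref{Sieve}, we can now fix $q$ with three properties: $\Pr[F'\neq F\mid q]\le0.01$; statement (d) holds; and $\ell_{be}(a)$ is a nonzero multiple of $q$ for only $O(\eta|U||G|)$ pairs $(a,\{b,e\})\in U\times G$. Fixing $q$ does not change the distribution of $(a,F)$.

Let $\Phi(x)$ be a most likely value of $F$ given $x$. Then $\Pr[F\ne\Phi(x)]\le\Pr[F\ne F']\le0.01$. Put $\Omega_F=\{y\in\bar F:\Phi(y)=F\}$. The two outcomes of the coin give
\[
\Pr[F\ne\Phi(\bar a)]\le0.02,\qquad\Pr\big[|\Omega_F|<|\bar F|/2\big]\le0.04 .
\]
Let $U_1$ be the set of $a$ for which, with conditional probability at least $1/2$, neither event occurs. Then $|U_1|\ge|U|/2$. For $a\in U_1$ put $F_a=\Phi(\bar a)$. Then $a\in F_a$, and (a) and (b) hold. Since the error is $O(\eta)$, each $H_{be}$ contains $O(\eta|U|)$ points $a\in U_1$ with $F_a\not\subseteq H_{be}$. Together with the third property of $q$, this gives (c).
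\end{proof}

The hardest case will be the one where the flats are planes. There we apply the following lemma to their directions.

\begin{lemma}\label{Isosceles}
Let $(y_j:j\in I)$ be a finite family of points of $\R^N$, with repetitions allowed, and let $\Lambda\ge1$. There is $I'\subseteq I$ with $|I'|=\Omega_N(|I|)$ such that one of the following holds:
\begin{enumerate}[(i)]
\item the points $y_j$ with $j\in I'$ take at most $2\Lambda^N$ values;
\item at most $2|I'|^3/\Lambda$ triples $(j,j',j'')$ from $I'$ satisfy $\|y_j-y_{j'}\|=\|y_j-y_{j''}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
While more than half of the indices remain, choose a flat $E$ that maximizes $\Lambda^{-\dim E}$ times the number of remaining $j$ with $y_j\in E$, and remove these indices as a \emph{block}. Comparison with $\R^N$ shows that each block has at least $|I|/(2\Lambda^N)$ members. By maximality, a hyperplane that does not contain $E$ contains at most a $1/\Lambda$ fraction of its block.

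If the blocks with $\dim E=0$ cover a quarter of $I$, then (i) holds for their union. Otherwise the other blocks cover a quarter of $I$. Choose a unit vector in $\vec E$ for each of them, and let $u_j$ be the vector chosen for the block of $j$. Covering the unit sphere by $O_N(1)$ small caps, we find a union $I'$ of blocks, with $|I'|=\Omega_N(|I|)$, on which all the products $\langle u_j,u_{j'}\rangle$ are positive.

Consider a triple as in (ii). If $\langle y_{j'}-y_{j''},u_j\rangle\ne0$, then $y_j$ lies on the bisector of $y_{j'}$ and $y_{j''}$, and this bisector does not contain the flat of the block of $j$. Given $j'$ and $j''$, this leaves at most $|I'|/\Lambda$ choices of $j$. In the remaining case, $y_{j''}$ lies on the hyperplane through $y_{j'}$ orthogonal to $u_j$, which contains the flat of no block in $I'$. Given $j$ and $j'$, this leaves at most $|I'|/\Lambda$ choices of $j''$.
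\end{proof}

\begin{theorem}\label{MainUpper}
Let $d\ge3$ and $\gamma_d=1/(16d^3)$. Then $h_{2,d}(n)\le n^{1/(d+\gamma_d)}$ for all large $n$.
\end{theorem}

\begin{proof}
Put
\[
K=m^{1/(2d+3)},\qquad s=m/\sqrt K,\qquad B=K^{d+1},\qquad L_0=K^{d/2-1/(5d^2)},
\]
so that $B\sqrt m=s$. It suffices to verify the hypothesis of Lemma~\ref{Sampling}. Indeed, that lemma then gives at least
\[
m^d/(2L_0)=s^dK^{1/(5d^2)}/2\ge s^{d+1/(15d^3)}/2
\]
points whose rainbow subsets have size $\lesssim s$, and we choose $m$ in terms of $n$ as before.

So suppose that $U$ is $s$-covered, has at most $2R/B$ points on each line, and has $L>L_0$. Let $\Lambda=K^{1/(d^2+1)}$ and $Q=K\Lambda^{1/(2d)}$. We will show that
\begin{equation}\label{Goal}
L^2\lesssim Q^d/\Lambda .
\end{equation}
This says that $L\lesssim K^{d/2-1/(4d^2+4)}$, which contradicts $L>L_0$ because $4d^2+4<5d^2$.

Apply Lemma~\ref{Flats} with $G=G_2$. For each flat $F$ that occurs, let $U_F=\{a\in U_1:F_a=F\}$, and let $\Pi_F\in\R^{d^2}$ be the matrix of orthogonal projection onto $\vec F$. There is a family $\mathcal F$ of these flats such that $U^*=\bigcup_{F\in\mathcal F}U_F$ has size $\gtrsim R$, and:
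\begin{itemize}
\item all $F\in\mathcal F$ have the same dimension $i$, and satisfy $\rho\le|U_F|<2\rho$ for the same $\rho$;
\item for all $F,F'\in\mathcal F$, the projection $\Pi_F$ is injective on $\vec F'$;
\item the family $(\Pi_F:F\in\mathcal F)$ satisfies (i) or (ii) of Lemma~\ref{Isosceles}, with $N=d^2$.
\end{itemize}
The first property is obtained by pigeonholing, the second by covering the Grassmannian with $O(1)$ small sets, and the third from Lemma~\ref{Isosceles}. Write $J=|\mathcal F|$, so that $R\lesssim J\rho\le R$.

Since $L_0\ge K^{1.4}$, we can apply Lemma~\ref{Bisectors} to $U^*$. For $(b,e)\in\Gamma$ put
\[
A_{be}=\{a\in U^*:F_a\subseteq H_{be}\},\qquad A'_{be}=\{a\in U^*:q\mid\ell_{be}(a)\}\setminus A_{be}.
\]
Call $(b,e)$ \emph{good} if $|A_{be}|>|A'_{be}|$ and $q\nmid\|b-e\|^2$. We have $U^*\cap H_{be}\subseteq A_{be}\cup A'_{be}$ and $|G_2|=O(RL)$. So by (c) and (d), the pairs that are not good contribute $\lesssim R^2L/Q$ to the sum in Lemma~\ref{Bisectors}. This is negligible, and hence
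\begin{equation}\label{Total}
T:=\sum_{(b,e)\text{ good}}|A_{be}|\gtrsim R^2L/K .
\end{equation}
Let $D$ be the largest number of good pairs with the same first entry, so $D\lesssim L$.

\vspace{1mm}
\noindent\textbf{Claim 1.} If $a\in A_{be}$, then $e$ is determined by $b$, $F_e$ and $\vec F_a$.
\vspace{1mm}

Indeed, $e-b$ is orthogonal to $\vec F_a$, so $\Pi_{F_a}e=\Pi_{F_a}b$, and $\Pi_{F_a}$ is injective on $F_e$.

\vspace{1mm}
\noindent\textbf{Claim 2.} $JL^2\lesssim Q^{d+1-i}D$. In particular, $JL\lesssim Q^{d+1-i}$.
\vspace{1mm}

By \eqref{Total}, we can fix $b$ such that the good pairs $(b,e)$ satisfy $\sum_e|A_{be}|\gtrsim RL/K$. For each of them $e\not\equiv b\pmod q$, so $\ell_{be}$ defines a hyperplane of $\F_q^d$.

These hyperplanes are distinct. To see this, suppose $\ell_{be'}\equiv\lambda\ell_{be}$ with $\lambda\in\F_q^\times$. The linear parts give $e'-b\equiv\lambda(e-b)$, and evaluation at $b$ gives $\|e'-b\|^2\equiv\lambda\|e-b\|^2$. Since $q\nmid\|e-b\|^2$, we get $\lambda=1$. So $e\equiv e'$, and $F_e=F_{e'}$ by (a). Also $A_{be}$ and $A_{be'}$ each contain more than half of the set $A_{be}\cup A'_{be}=A_{be'}\cup A'_{be'}$, so they intersect. Now Claim 1 gives $e=e'$.

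Define $w$ on $\F_q^d$ by spreading mass $|U_F|$ uniformly over $\Omega_F$, for each $F\in\mathcal F$. Then $\|w\|_1\le R$, and by (b),
\[
\|w\|_2^2\le2q^{-i}\sum_{F\in\mathcal F}|U_F|^2\le4q^{-i}R^2/J .
\]
The hyperplane defined by $\ell_{be}$ has $w$-mass at least $|A_{be}|$. So Lemma~\ref{Hyperplanes} gives
\[
RL/K\lesssim DR/q+R\big(q^{d-1-i}D/J\big)^{1/2}.
\]
The term $DR/q$ is negligible, and Claim 2 follows.

\vspace{1mm}
We now prove \eqref{Goal} in four cases.

\emph{Case 1: $i\le1$.} Each $U_F$ lies on a line, so $\rho\le2R/B$ and $J\gtrsim K^{d+1}$. Claim 2 gives $L\lesssim(Q/K)^{d+1}\le\Lambda$, which is stronger than \eqref{Goal}.

\emph{Case 2: $i\ge3$.} By Claim 1 we have $T\le R^2J$, so $J\gtrsim L/K$. Claim 2 gives $L^2\lesssim KQ^{d-2}\le Q^d/\Lambda$.

\emph{Case 3: $i=2$, and (i) holds.} The planes have at most $2\Lambda^{d^2}=2K/\Lambda$ directions. Since $A_{be}$ is nonempty for a good pair, Claim 1 gives $D\le2JK/\Lambda$. Then Claim 2 gives $L^2\lesssim Q^{d-1}K/\Lambda\le Q^d/\Lambda$.

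\emph{Case 4: $i=2$, and (ii) holds.} Fix $F,F',F''\in\mathcal F$. We count the triples $(a,b,e)\in U_F\times U_{F'}\times U_{F''}$ with $b\neq e$ and $F\subseteq H_{be}$. Let $\tau:F'\to F''$ be the affine bijection with $\Pi_F\tau(x)=\Pi_Fx$, and fix $x_0\in F$. Every such triple has $e=\tau(b)$ and
\begin{equation}\label{Conic}
\|b-x_0\|^2=\|\tau(b)-x_0\|^2 .
\end{equation}
In particular there are at most $4\rho^2$ triples.

Suppose \eqref{Conic} does not hold identically on $F'$. Two of the coordinates of $\R^d$ parametrize $F'$, and in these coordinates \eqref{Conic} is a nontrivial equation of degree at most $2$. It has at most $2m$ solutions in $[m]^2$, so there are at most $4\rho m$ triples.

Suppose instead that \eqref{Conic} holds identically. Comparing quadratic terms, we see that the linear part $\tau_0$ of $\tau$ is an isometry. If $u_1,u_2$ is an orthonormal basis of $\vec F'$, then
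\[
\tr(\Pi_F\Pi_{F'})=\sum_{j=1}^2\|\Pi_Fu_j\|^2=\sum_{j=1}^2\|\Pi_F\tau_0u_j\|^2=\tr(\Pi_F\Pi_{F''}).
\]
In $\R^{d^2}$ we have $\|\Pi_F-\Pi_{F'}\|^2=4-2\tr(\Pi_F\Pi_{F'})$, so $\Pi_F$ is equidistant from $\Pi_{F'}$ and $\Pi_{F''}$. By (ii), this happens for at most $2J^3/\Lambda$ choices of $(F,F',F'')$.

Summing over all choices and using \eqref{Total},
\[
R^2L/K\lesssim J^3\rho^2/\Lambda+J^3\rho m\le R^2J/\Lambda+RJ^2m .
\]
So either $J\gtrsim L\Lambda/K$, or $J^2\gtrsim RL/(Km)=L^2/K^{3/2}$. Since $\Lambda\le K^{1/4}$, we have $J\gtrsim L\Lambda/K$ either way. Claim 2 now gives $L^2\lesssim Q^{d-1}K/\Lambda\le Q^d/\Lambda$. This proves \eqref{Goal} in the last case.
\end{proof}

\end{document}
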